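\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[HCF on arbitrary complex Lie groups]{Hermitian curvature flow on arbitrary complex Lie groups}
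\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour of the Hermitian curvature flow of left-invariant metrics on every complex Lie group. On a simply-connected non-abelian group each solution converges, after rescaling, to a non-flat soliton. The soliton is shrinking, steady or expanding according as an explicit invariant $\kappa$ of the Lie algebra is less than, equal to or greater than $1$. In the first case all solutions are singular in finite time, and we find all possible limits. In the other two cases all solutions are immortal and the limit does not depend on the initial metric. We deduce the uniqueness of solitons and classify the ancient solutions. We also prove long-time existence on unimodular solvable Lie groups with an arbitrary left-invariant complex structure.
\end{abstract}

\maketitle

\section{Introduction}
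The \emph{Hermitian curvature flow} (HCF) of Streets and Tian \cite{ST} is the parabolic equation
\begin{equation}\label{HCF}
\partial_tg_t=-K(g_t)\,,\qquad K=S-Q\,,
\end{equation}
for Hermitian metrics on a complex manifold. Here $S$ is the second Ricci tensor of the Chern connection. The tensor $Q$ is quadratic in the Chern torsion $T$, and is chosen so that $K$ governs the first variation of the integral of
\[
k:=\tr_gK=s-\tfrac14|T|^2-\tfrac12|w|^2\,,
\]
where $s$ is the Chern scalar curvature and $w$ is the trace of $T$. For left-invariant data on a Lie group, \eqref{HCF} is an ODE. By a solution we always mean a solution of this ODE, and $[0,t_*)$ denotes its maximal forward interval of existence.

Lafuente, Pujia and Vezzoni \cite[Theorem 1.1]{LPV} proved that on a \emph{unimodular} complex Lie group $t_*=\infty$, and that $(1+t)^{-1}g_t$ subconverges to an expanding soliton. They also found shrinking solitons on some non-unimodular groups of dimension $3$, so their statement cannot hold in general. Pujia \cite{Puj} then described the expanding solitons on arbitrary complex Lie groups. To our knowledge, the behaviour of the flow itself on non-unimodular groups has remained open.

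We show that this behaviour is decided by one number. Let $\g$ be a complex Lie algebra of dimension $n$. For $X\in\g$ let $z_1,\dots,z_n$ be the eigenvalues of $\ad_X$, and put
\[
\theta(X):=\sum z_i\,,\qquad \sigma(X):=\sum|z_i|^2\,,\qquad
\kappa(\g):=\inf\{\sigma(X):\theta(X)=1\}\,.
\]
Thus $\kappa=\infty$ exactly when $\g$ is unimodular. If $\theta(X)=1$, let $\Lambda(X)$ be the diagonal matrix of the eigenvalues of $\ad_X$ on $\ker\theta$. For a diagonal matrix $\Lambda$ of trace $1$, let $G_\Lambda$ be the simply-connected group with Lie algebra $\C\ltimes_\Lambda\C^{n-1}$, and $g_\Lambda$ the metric for which the standard basis is unitary.

\begin{theorem}\label{main}
Let $G$ be a simply-connected non-abelian complex Lie group and $g_t$ a maximal left-invariant solution to the HCF. As $t\to t_*$, the metrics $|k(g_t)|\,g_t$ converge in the Cheeger-Gromov sense to a non-flat left-invariant soliton $(\bar G,\bar g)$ on a simply-connected complex Lie group. Moreover:
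\begin{enumerate}[label={\rm(\roman*)}]
\item If $\kappa<1$, then $t_*<\infty$ and $(t_*-t)|k(g_t)|$ has a finite positive limit. The soliton is shrinking, and homothetic to $(G_{\Lambda(X)},g_{\Lambda(X)})$ for some $X$ with $\theta(X)=1$ and $\sigma(X)<1$. Every such $X$ arises from some initial metric.
\item If $\kappa=1$, then $t_*=\infty$ and $t|k(g_t)|\to\infty$. The soliton is steady, and homothetic to $(G_{\Lambda(X)},g_{\Lambda(X)})$ for any $X$ with $\theta(X)=\sigma(X)=1$.
\item If $1<\kappa\le\infty$, then $t_*=\infty$ and $t|k(g_t)|$ has a finite positive limit. The soliton is expanding.
\end{enumerate}
In cases {\rm(ii)} and {\rm(iii)}, $(\bar G,\bar g)$ does not depend on $g_0$.
\end{theorem}

Cheeger-Gromov convergence means here that for every sequence $t_j\to t_*$ there are holomorphic embeddings into $G$ of open sets exhausting $\bar G$, preserving the identity, such that the pulled-back metrics tend to $\bar g$ smoothly on compact sets. No subsequence is taken. The assertions about $t_*$ and $k$ involve only $\g$, so they also hold when $G$ is not simply-connected.

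A \emph{soliton} is a metric with $K(g)=\gamma g+\mathcal L_Xg$ for some $\gamma\in\R$ and some complete holomorphic vector field $X$. It is shrinking, steady or expanding according as $\gamma$ is positive, zero or negative. Our second result extends the uniqueness statement in \cite[Theorem 1.2]{LPV} to all complex Lie groups.

\begin{theorem}\label{solitons}
A simply-connected non-abelian complex Lie group $G$ has at most one left-invariant soliton up to automorphisms and scaling. It is shrinking, steady or expanding according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. When $\kappa\le1$, it exists if and only if $G\cong G_\Lambda$ for some $\Lambda$. The ancient left-invariant solutions on $G$ are exactly the shrinking and steady solitons.
\end{theorem}

For the existence part of \cite[Theorem 1.1]{LPV} one can instead keep unimodularity and drop the assumption that the group is complex.

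\begin{theorem}\label{general}
Let $G$ be a unimodular Lie group with any left-invariant complex structure, of complex dimension $n$. On left-invariant Hermitian metrics the HCF is the gradient flow of $k=\frac12({\rm scal}-|w|^2)$, and $K={\rm Ric}^{1,1}$ holds exactly at the balanced metrics. If the universal cover of $G$ is diffeomorphic to a Euclidean space (for instance, if $G$ is solvable), or if the Chern-Ricci form is non-positive, then every solution is immortal and satisfies $0\le-k(g_t)\le n/t$.
\end{theorem}

We do not prove convergence to solitons in the generality of Theorem \ref{general}.

As in \cite{LPV}, and in Lauret's work on nilmanifolds \cite{Lau11}, our starting point is the moment map on the space of Lie brackets. On a non-unimodular group the HCF is equivalent to the gradient flow of the \emph{indefinite} functional $|\mu|^2-|\theta|^2$, where $\mu$ is the bracket. We show that $|\theta|^{-2}$ is a concave function of time. The main step, Proposition \ref{key}, is that its slope tends to $\kappa-1$ along every immortal solution. We prove this by combining a Riccati equation with a monotone entropy. The entropy is built from the $\beta$-volume of B\"ohm and Lafuente \cite{BL18}, in the form of the expanding entropy of Feldman, Ilmanen and Ni \cite{FIN}. The underlying filtration of the nilradical goes back to Lauret \cite{Lau10} and is also used in \cite{Puj}. The expanding limit is identified by a uniqueness theorem for moment maps \cite{CS,GRS}. In the unimodular case, independence of $g_0$ already follows from \cite{LPV} and that theorem.

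Limits independent of the initial metric were obtained for the Ricci flow on solvmanifolds of real type in \cite{BL19}; see \cite{FLS} for recent convergence results for the generalized Ricci and pluriclosed flows. The HCF on locally homogeneous surfaces is studied in \cite{PP}. For Ustinovskiy's positive HCF, convergence to solitons on nilpotent and almost-abelian complex Lie groups is proved in \cite{Sta}.

\medskip
Section \ref{sec_form} contains the evolution equations and the algebra behind $\kappa$. Theorems \ref{main} and \ref{solitons} are proved in Section \ref{sec_flow}. Section \ref{sec_ex} gives examples, and Section \ref{sec_gen} proves Theorem \ref{general}.

\bigskip
\noindent{\bf Notation and conventions.} Until Section \ref{sec_gen}, $\g$ is a non-abelian complex Lie algebra, identified with $\g^{1,0}$. Metrics are Hermitian inner products, linear in the first entry, and subquotients carry the induced metrics. Their determinants refer to fixed bases. Endomorphisms have the Hilbert-Schmidt norm, and $|\mu|^2=\sum_{i<j}|\mu(e_i,e_j)|^2$ in a unitary basis. The letters $c,C$ denote positive constants independent of time.

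\section{Some general formulae on complex Lie groups}\label{sec_form}

\subsection{The tensor $K$ and the gauged flow}
Let $\pi$ denote the action of ${\rm End}(\g)$ on tensors, so that $\pi(E)\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$. The \emph{moment map} is the Hermitian endomorphism $m=m_\mu$ defined by $\tr(mE)=\la\pi(E)\mu,\mu\ra$. Explicitly,
\begin{equation}\label{m}
g(mX,X)=\sum_{i<j}|g([e_i,e_j],X)|^2-|\ad_X|^2\,,\qquad \tr m=-|\mu|^2\,.
\end{equation}
If $E$ is a derivation, then $\pi(E)\mu=0$ and $\pi(E^*)=\pi(E)^*$ give
\begin{equation}\label{der}
\tr(m[E,E^*])=|\pi(E^*)\mu|^2\,.
\end{equation}
Define $H$ by $g(\cdot,H)=\theta$, and set
\[
P:=m+\theta\otimes H\,,\qquad f:=-\tr P=|\mu|^2-|\theta|^2\,.
\]
The formula for $K$ in \cite[\S2.1]{LPV} reads
\begin{equation}\label{K}
2K(X,X)=g(PX,X)-2\operatorname{Re}g([H,X],X)\,,\qquad k=-\tfrac12\big(|\mu|^2+|\theta|^2\big)\,.
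\end{equation}
As for the Ricci flow \cite{BL18}, the term containing $\ad_H$ can be removed. If $g_t$ solves \eqref{HCF}, solve $h_t'=-\ad_{H(g_{2t})}h_t$ with $h_0=\Id$. Then $h_t$ is an automorphism, and by \eqref{K} the metrics $g_{2t}(h_t\cdot,h_t\cdot)$ solve the \emph{gauged flow}
\begin{equation}\label{flow}
g'=-g(P\cdot,\cdot)\,.
\end{equation}
The construction can be reversed. So the two flows agree up to automorphisms and a factor $2$ in time. Until \S\ref{sec_appl}, $g_t$ is a maximal solution of \eqref{flow}.

If $g'=-g(E\cdot,\cdot)$, a fixed tensor $v$ satisfies $(|v|^2)'=-\la\pi(E)v,v\ra$. Hence
\begin{equation}\label{f}
f'=-|P|^2\le-f^2/n\,.
\end{equation}

\begin{lemma}\label{exist}
If $t_*<\infty$, then $f\to-\infty$. If $t_*=\infty$, then $0\le f\le n/t$.
\end{lemma}
\begin{proof}
If $t_*<\infty$ and $f$ is bounded below, then $|P|^2$, and hence $|P|$, is integrable on $[0,t_*)$. So $g_t$ stays in a compact set of metrics, contradicting maximality. The second claim follows by integrating \eqref{f}.
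\end{proof}

\subsection{The unimodular kernel}
Assume $\theta\ne0$. Let $\nu$ be the bracket of the ideal $\ug:=\ker\theta\supset[\g,\g]$. Let $Z$ be the vector orthogonal to $\ug$ with $\theta(Z)=1$, and put
\[
a:=|Z|^2=|\theta|^{-2}\,,\qquad A:=\ad_Z|_\ug\,.
\]
Define $V\in\ug$ by $g(Y,V)=\la\ad_Y|_\ug,A\ra$ for $Y\in\ug$. Since $|\ad_Y|_\ug|\le|\nu||Y|$, we have $|V|\le|\nu||A|$. From \eqref{m} we get $|\mu|^2=|\nu|^2+|A|^2/a$ and
\begin{equation}\label{blocks}
PZ=\frac{1-|A|^2}{a}\,Z-V\,,\qquad {\rm pr}_\ug P|_\ug=m_\nu+\frac1a[A,A^*]\,.
\end{equation}

\begin{prop}\label{concave}
Along \eqref{flow} we have $Z'=-V$, $a'=|A|^2-1$, $(|\nu|^2)'\le-|\nu|^4/n$ and
\begin{equation}\label{a''}
-a''=2|V|^2+|\pi(A^*)\nu|^2+\frac1a\,|[A,A^*]|^2\,.
\end{equation}
The solution is immortal if and only if $|A|\ge1$ at all times, and then $|\nu|^2\le f\le n/t$. If $t_*<\infty$, then $a\to0$.
\end{prop}
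\begin{proof}
We have $Z'\in\ug$. Differentiating $g(Y,Z)=0$ for $Y\in\ug$, and $a=g(Z,Z)$, and using \eqref{blocks}, gives the first two identities. The metric on $\ug$ evolves by $E=m_\nu+[A,A^*]/a$, and $A$ is a derivation of $\nu$. By \eqref{der},
\[
(|\nu|^2)'=-\tr(m_\nu E)\le-|m_\nu|^2\le-|\nu|^4/n\,.
\]
Next, $(|A|^2)'=-2\operatorname{Re}\la\ad_V|_\ug,A\ra-\tr(E[A,A^*])$, which is \eqref{a''}.

In particular $a$ is positive and concave, so $t_*=\infty$ forces $a'\ge0$. The remaining claims follow from Lemma \ref{exist} and $f=|\nu|^2+(|A|^2-1)/a$.
\end{proof}

Suppose an endomorphism $A$ preserves a flag, and let $A_+$ be its off-diagonal part in the associated orthogonal splitting. Let $E$ act as $j$ on the $j$-th summand, numbered so that $A_+$ raises $j$. Then $\tr(E[A,A^*])=\la[E,A],A\ra\ge|A_+|^2$, so
\begin{equation}\label{off}
|A_+|^2\le C\,|[A,A^*]|\,.
\end{equation}
For $A=\ad_Z|_\ug$ and a complete flag, the left-hand side is $|A|^2-\sigma(Z)$.

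\subsection{The invariant $\kappa$}
Fix a maximal chain of ideals of $\g$, passing through $\ug$ if $\theta\neq0$. Let $\rho$ be the representation of $\g$ on the sum of the successive quotients. Given a metric, $\rho(X)$ is the block-diagonal part of $\ad_X$.

The kernel of $\rho$ is the nilradical $\n$, and $\rho$ is completely reducible. So $\lf:=\g/\n$ is reductive: $\lf=\sg\oplus\zg$, with $\sg$ semisimple and $\zg=\rg/\n$, where $\rg$ is the radical. Put $r:=\dim\lf$, and consider on $\lf$ the Hermitian form $\Psi(X,Y):=\la\rho(X),\rho(Y)\ra$, which depends on $g$.

\begin{lemma}\label{alg}
The determinants of $\Psi$ on $\lf$ and on $\ug/\n$ have a positive lower bound independent of $g$. If $\theta\ne0$, there is $X_*\in\rg$ with $\theta(X_*)=1$ such that, for every metric,
\[
|\rho(X_*)|^2=\kappa\,,\qquad \Psi(\ug,X_*)=0\,.
\]
The infimum $\kappa$ is attained, and all minimizers have the same eigenvalues as $X_*$.
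\end{lemma}
\begin{proof}
On each irreducible summand, $\zg$ acts by scalars and $\sg$ by trace-free maps. Hence $\Psi(\sg,\zg)=0$, and $\Psi|_\zg$ is positive definite and independent of $g$. The bilinear form $\tr\rho(X)\rho(Y)$ is non-degenerate on $\sg$. Its matrix in a $\Psi$-unitary basis has operator norm at most $1$, so the modulus of its determinant is a lower bound for $\det\Psi|_\sg$. Since $\ug/\n=\sg\oplus(\zg\cap\ker\theta)$, the first claim follows.

Let $X_*$ represent the $\Psi$-shortest vector of $\zg\cap\{\theta=1\}$. It is $\Psi$-orthogonal to $\ug$. If $X$ has components $X_\sg,X_\zg$ in $\lf$, then $\sigma(X)=\sigma(X_\sg)+|\rho(X_\zg)|^2$. This gives the other claims.
\end{proof}

Writing $A=\rho(Z)+A_+$ for the chosen chain, we obtain
\begin{equation}\label{split}
|A|^2=\kappa+|\rho(Z-X_*)|^2+|A_+|^2\,.
\end{equation}
By Proposition \ref{concave}, all solutions are therefore immortal when $\kappa\ge1$.

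\section{The gauged flow}\label{sec_flow}

\subsection{An expanding entropy}
Given a decreasing filtration $(\fg^\alpha)_{\alpha\ge0}$ of $\g$, put ${\rm gr}^\alpha=\fg^\alpha/\fg^{>\alpha}$. For a metric $g$, let $D$ act as $\alpha$ on the orthogonal complement of $\fg^{>\alpha}$ in $\fg^\alpha$, and set
\[
B:=\Id-D\,,\qquad v(g):=\prod_{\alpha>0}\det(g|_{{\rm gr}^\alpha})^{1-\alpha}\,.
\]
The next lemma is a complex version of results in \cite{Lau10,BL18}. We derive it from classical invariant theory.

\begin{lemma}\label{filt}
There are a number $d\ge0$ and a filtration by ideals, with $\fg^0=\g$, $\fg^{>0}=\n$ and $[\fg^\alpha,\fg^{\alpha'}]\subset\fg^{\alpha+\alpha'}$, such that for all metrics
\[
\tr B=|B|^2=r+d\,,\qquad v(g)\,|\eta|_g^{2d}\ge c\,.
\]
Here $\eta$ is the bracket of $\n$. If $\eta=0$, then $d=0$ and $v=1$.
\end{lemma}
\begin{proof}
If $\eta=0$, give $\n$ the weight $1$. Otherwise $\eta$ is an unstable vector for ${\rm GL}(\n)$. By the theorems of Kempf, Kirwan and Ness (\cite{Kem}, \cite[\S12]{Kir}, \cite[\S9]{Nes}) there is a diagonalizable $\beta\in{\rm End}(\n)$, with rational eigenvalues and trace $-1$, such that for $b=\tr\beta^2$:
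\begin{enumerate}[label=(\alph*)]
\item $\eta=\eta_0+\eta_+$, where $\pi(\beta)\eta_0=b\eta_0$ and $\eta_+$ is a sum of eigenvectors of $\pi(\beta)$ with larger eigenvalues;
\item for each $\alpha$, ${\rm Aut}(\eta)$ preserves the sum of the eigenspaces of $\beta$ with eigenvalue at least $\alpha$;
\item $0$ is not in the closure of $L\cdot\eta_0$, where $L$ is the connected group with Lie algebra $\{E:[E,\beta]=0,\ \tr E\beta=0\}$.
\end{enumerate}
Put $D_0=\Id+\beta/b$, and fix a metric $g_*$ on $\n$ making $\beta$ Hermitian.

We claim that $D_0>0$. Let $\eta_1\neq0$ be a shortest vector in the closure of $L\cdot\eta_0$. It is a nilpotent bracket having $D_0$ as a derivation. Its moment map commutes with $\beta$ and is orthogonal to the Lie algebra of $L$, so it equals $|\eta_1|^2b\,(D_0-\Id)$. Let $D_0X=\alpha X$ with $X\ne0$, and let $E=\eta_1(X,\cdot)$. If $E=0$, then $\alpha\ge1$ by \eqref{m}. If $E\ne0$, then $[D_0,E]=\alpha E$, and \eqref{der} gives
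\[
|\pi(E^*)\eta_1|^2=|\eta_1|^2b\,\alpha|E|^2\,.
\]
If $E^*$ were a derivation, $[E^*,E]=\eta_1(E^*X,\cdot)$ would be Hermitian and nilpotent. Then $E$ would be normal and nilpotent, hence zero. So $\alpha>0$.

For $\alpha>0$, let $\fg^\alpha$ be the sum of the eigenspaces of $D_0$ with eigenvalue at least $\alpha$. By (b) these are ideals of $\g$, and (a) gives the bracket relations. The trace identities hold with $d=1/b$.

Finally, a metric $g$ induces on $\bigoplus_{\alpha>0}{\rm gr}^\alpha\cong\n$ a metric $g_*(e^{Y+u\beta}\cdot,\cdot)$, with $u\in\R$ and $Y$ Hermitian in the Lie algebra of $L$. In $g_*$-unitary bases, $v(g)=e^{-u}$. The graded bracket of $\eta$ is $\eta_0$, so by (c)
\[
|\eta|_g^2\ge e^{ub}\,|e^{Y/2}\cdot\eta_0|^2_{g_*}\ge c\,e^{ub}\,.\qedhere
\]
\end{proof}

In a unitary eigenbasis of $D$, with eigenvalues $\alpha_i$, the bracket relations and $\theta(\n)=0$ give
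\begin{equation}\label{p}
p:=\tr(PD)=\tr(mD)=\sum_{i<j,\;l}(\alpha_l-\alpha_i-\alpha_j)|\mu_{ij}^l|^2\ge0\,.
\end{equation}
Every term of the sum is non-negative, so $p=0$ only if $D$ is a derivation. For $t>0$ define
\[
\E(t):=tf+\log\big(v(g)\det g_\lf\big)-(r+d)\log t\,,
\]
where $g_\lf$ is the quotient metric on $\lf$.

\begin{prop}\label{entropy}
Along \eqref{flow},
\begin{equation}\label{E'}
t\,\E'=-|tP+B|^2-tp\le0\,.
\end{equation}
If the solution is immortal, then $\det g_\lf\le C\,t^re^{\E}$.
\end{prop}
\begin{proof}
The logarithmic derivative of $v\det g_\lf$ is $-\tr(PB)=f+p$. With \eqref{f}, this gives
\[
\E'=-t|P|^2-2\tr(PB)-p-|B|^2/t\,,
\]
which is \eqref{E'}. For an immortal solution $|\eta|^2\le f\le n/t$, by Lemma \ref{exist} and Proposition \ref{concave}. So $v\ge c\,t^d$ by Lemma \ref{filt}, and the bound follows since $tf\ge0$.
\end{proof}

\subsection{Immortal solutions on non-unimodular groups}

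\begin{prop}\label{key}
If $\theta\neq0$ and $g_t$ is immortal, then $|A|^2\to\kappa$. In particular $\kappa\ge1$.
\end{prop}
\begin{proof}
Take $t\ge1$ and set
\[
x:=-t^2a''/a\ge0\,,\qquad y:=ta'/a\,.
\]
Since $a$ is positive, concave and non-decreasing, $0\le y\le1$ and $a\le Ct$. We first prove that
\begin{equation}\label{est}
|A|^2-\kappa\le C\,\big(e^{\E}+a/t\big)\big(x+\sqrt x\big)\,.
\end{equation}
By \eqref{a''} and \eqref{off},
\begin{equation}\label{VA}
|V|^2\le ax/t^2\,,\qquad |A_+|^2\le Ca\sqrt x/t\,.
\end{equation}
In view of \eqref{split}, it remains to bound $\delta:=|\rho(Z-X_*)|^2$. We may assume $\delta>0$, so that $\ug\ne\n$.

The $r-1$ eigenvalues of $\Psi$ with respect to the metric on $\ug/\n$ are at most $|\nu|^2\le n/t$. That metric has determinant $a^{-1}\det g_\lf$. By Lemma \ref{alg} and Proposition \ref{entropy}, the product of the eigenvalues is at least $c\,a\,t^{-r}e^{-\E}$. So the smallest one satisfies
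\[
\psi\ge c\,a\,t^{-2}e^{-\E}\,.
\]
Let $Y\in\ug$ be orthogonal to $\n$ and congruent to $Z-X_*$ modulo $\n$. Then $\psi|Y|^2\le\delta$, and $\Psi(Y,Z)=\delta$ by Lemma \ref{alg}. Hence $g(Y,V)=\delta+\la\ad_Y|_\ug,A_+\ra$, which gives $\delta\le|Y|(|V|+|\nu||A_+|)$. Using \eqref{VA},
\[
\psi\,\delta\le\big(|V|+|\nu||A_+|\big)^2\le C\,a\,t^{-2}\big(x+\sqrt x\big)\,.
\]
This proves \eqref{est}.

Suppose now that the non-increasing function $|A|^2$ has a limit larger than $\kappa$. As $e^\E+a/t$ is bounded, \eqref{est} gives $x\ge c$. The Riccati equation $ty'=y(1-y)-x$ yields
\begin{equation}\label{ric}
\int_1^tx\,\frac{d\tau}\tau\le1+\int_1^ty(1-y)\,\frac{d\tau}\tau\,.
\end{equation}
Therefore $\int_1^t(1-y)\,d\tau/\tau\ge c\log t-1$. This integral equals $\log(t\,a(1)/a(t))$, so $a/t\to0$.

Moreover $BZ=Z$, since $Z\perp\n$. By \eqref{blocks}, the diagonal entry of $tP+B$ in the direction of $Z$ is $1-y$. Thus \eqref{E'} and the Cauchy-Schwarz inequality give, for large $t$,
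\[
\E(1)-\E(t)\ge\int_1^t(1-y)^2\,\frac{d\tau}\tau\ge\frac{(c\log t-1)^2}{\log t}\longrightarrow\infty\,.
\]
So $e^\E+a/t\to0$, and \eqref{est} forces $x\to\infty$. This contradicts \eqref{ric}, whose right-hand side is at most $1+\frac14\log t$.
\end{proof}

\subsection{Shrinking and steady limits}

\begin{prop}\label{small}
Let $\kappa\le1$. There is $X$ with $\theta(X)=1$ such that, as $t\to t_*$, the structure constants of $g_t/a$ in suitable unitary bases converge to those of $\C\ltimes_{\Lambda(X)}\C^{n-1}$. If $\kappa=1$, then $X=X_*$ and $a/t\to0$. If $\kappa<1$, then $t_*<\infty$, $\sigma(X)<1$ and $a\sim(1-\sigma(X))(t_*-t)$. In both cases, for $G$ simply-connected, $(G,g_t/a)$ converges to $(G_{\Lambda(X)},g_{\Lambda(X)})$.
\end{prop}
\begin{proof}
For the metric $g_t/a$, the vector $Z$ has length $1$ and the bracket of $\ug$ has squared norm $a|\nu|^2$. We show that $a|\nu|^2\to0$ and that the matrix of $A$ converges.

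If $\kappa=1$, Proposition \ref{key} gives $a'\to0$. So $a|\nu|^2\le na/t\to0$, and $|A-\rho(X_*)|\to0$ by \eqref{split}. The matrix of $\rho(X_*)$ is a fixed diagonal one in unitary bases adapted to the chain of ideals.

If $\kappa<1$, then $t_*<\infty$ by Proposition \ref{key}. Thus $a\to0$ and $|A|^2$ decreases to some $\ell<1$. It follows that $a\sim(1-\ell)(t_*-t)$. As $|\nu|$ is bounded, $a|\nu|^2\to0$. The derivative $A'=-\ad_V|_\ug$ has norm at most $|\nu|^2|A|$, so the functions $\tr A^j$ have bounded derivatives. Hence the eigenvalues of $A$ converge. Since $\int dt/a=\infty$, \eqref{a''} shows that $|[A,A^*]|\to0$ along a sequence of times. By \eqref{off}, $\ell=\lim\sigma(Z)$, so $|A|^2-\sigma(Z)\to0$. In unitary bases triangularizing $A$, its matrix therefore converges to a diagonal matrix $\Lambda$ with $|\Lambda|^2=\ell$.

Let $\hg$ be a Cartan subalgebra of $\lf$. Every semisimple element of $\lf$ is conjugate into $\hg$. So the matrices $\Lambda(X)$ form, up to permutations, the image of $\hg\cap\{\theta=1\}$ under a linear map. This set is closed, and hence contains $\Lambda$.

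For the last claim write $G=U\rtimes\exp(\C Z)$, where $U$ is simply-connected with Lie algebra $\ug$. The exponential map of $U$ is an embedding on the set where the eigenvalues of $\ad_Y$ have imaginary part in $(-\pi,\pi)$ \cite[\S2.14]{Var}. For $g_t/a$, this set contains balls with radii tending to infinity. On these balls use the charts $(Y,z)\mapsto\exp Y\exp(zZ)$. The Maurer-Cartan form pulls back to
\[
e^{-z\ad_Z}\,\frac{1-e^{-\ad_Y}}{\ad_Y}\,dY+Z\,dz\,,
\]
which converges smoothly on compact sets together with the structure constants. On $G_{\Lambda(X)}$ the corresponding chart is global.
\end{proof}

\begin{prop}\label{all}
Every $X$ with $\theta(X)=1$ and $\sigma(X)<1$ occurs in Proposition \ref{small} for some initial metric.
\end{prop}
\begin{proof}
Let $\mathbb T$ be a maximal compact torus of a Levi subgroup. Its fixed space in $\lf$ is a Cartan subalgebra $\hg$. For $\xi\in\hg$ and any $\mathbb T$-invariant metric, $\rho(\xi)$ is normal, so $|\rho(\xi)|=\sigma(\xi)^{1/2}$ is a fixed norm on $\hg$. Choose $\xi_0\in\hg$ with $\Lambda(\xi_0)=\Lambda(X)$, and a closed ball $\mathcal B\subset\hg\cap\{\theta=1\}$ around $\xi_0$ on which $\sigma<1$. Lift $\xi\in\mathcal B$ linearly to a $\mathbb T$-fixed vector $Z_\xi\in\g$.

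Take a $\mathbb T$-invariant metric on $\ug$. By rescaling the summands of the orthogonal splitting given by the chain of ideals, we make the off-diagonal parts of all $\ad_{Z_\xi}|_\ug$ so small that $|\ad_{Z_\xi}|_\ug|^2\le1-\varepsilon$ on $\mathcal B$, for some $\varepsilon>0$. Extend the metric by $Z_\xi\perp\ug$ and $|Z_\xi|^2=a_0$.

The resulting solution is $\mathbb T$-invariant, and $a'\le-\varepsilon$. The class of $Z$ moves in $\hg$ with speed $|\rho(V)|\le|\nu|^2\le C$, where $C$ does not depend on $\xi$ or $a_0$. So it has a limit $F(\xi)$, and its distance from $F(\xi)$ at time $t$ is at most $Ca(t)/\varepsilon$. Since $a\to0$, continuous dependence on initial data shows that $F$ is continuous. For small $a_0$, the map $\xi\mapsto\xi_0+\xi-F(\xi)$ sends $\mathcal B$ to itself. By Brouwer's theorem, $F(\xi)=\xi_0$ for some $\xi$.
\end{proof}

\subsection{Expanding limits}

\begin{prop}\label{large}
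Let $\kappa>1$. Along any sequence $t_j\to\infty$, the structure constants of $g_t/t$ in suitable unitary bases subconverge to a bracket $\lambda$ with $P_\lambda=-\Id+D$, where $D$ is a derivation of $\lambda$. Up to ${\rm U}(n)$, the bracket $\lambda$ depends only on $\g$. If $G$ is simply-connected, $(G,g_t/t)$ converges to the simply-connected group of $\lambda$ with its standard metric.
\end{prop}
\begin{proof}
\emph{Limit points are solitons.} By \eqref{split}, $|\theta|^2\le|\mu|^2/\kappa$. Hence the solution is immortal and $|\mu|^2\le Cf\le C/t$. Therefore
\begin{equation}\label{Psi}
\Psi\le|\mu|^2g_\lf\le C\,g_\lf/t\,,
\end{equation}
and $\det g_\lf\ge c\,t^r$ by Lemma \ref{alg}. Proposition \ref{entropy} shows that $\E$ is bounded below, and that $\det g_\lf\le C\,t^r$ for $t\ge1$.

Let $\tilde P$ be the block-triangular endomorphism, for the flag formed by $\rg$ and the $\fg^\alpha$, with Hermitian diagonal blocks and $\tilde P+\tilde P^*=2P$. A unitary basis adapted to this flag remains unitary and adapted under $e_i'=\frac12\tilde Pe_i$. In this basis $B$ and $D$ are constant matrices, and the structure constants $\mu_t$ satisfy $|\mu_t'|\le C|\mu_t|^3$.

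The brackets $\lambda_t:=\sqrt t\,\mu_t$, which correspond to $g_t/t$, are thus bounded and Lipschitz in $\log t$. So the non-negative function
\[
|P_{\lambda_t}+B|^2+\tr(m_{\lambda_t}D)=-t\,\E'
\]
is Lipschitz and integrable in $\log t$, and it tends to $0$. By \eqref{p}, every limit point $\lambda$ satisfies $P_\lambda=-B$ and has $D$ as a derivation.

\smallskip
\emph{Uniqueness.} Let $\bar g$ be the standard metric on $(\C^n,\lambda)$, and put $\tilde g:=\bar g+\theta_\lambda\otimes\bar\theta_\lambda$. We claim that the moment map of $(\lambda,\tilde g)$ is $-B$. This is clear if $\g$ is unimodular.

Otherwise, Proposition \ref{key} gives $a/t\to\kappa-1$ and $|A|^2-\sigma(Z)\to0$. So for $(\lambda,\bar g)$ we have $a=\kappa-1$, $|A|^2=\kappa$, and $A$ is normal. From $P_\lambda=-B$, $BZ=Z$ and \eqref{blocks} we get $V=0$ and $m_\nu=-B|_\ug$. Passing to $\tilde g$ only replaces $a$ by $\kappa$. The new moment map is still $m_\nu$ on $\ug$, and sends $Z$ to $-|A|^2Z/\kappa=-Z$. This proves the claim.

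Consequently $(\lambda,\tilde g)$ has $|\lambda|^2=\tr B=r+d$ and $|m|/|\lambda|^2=(r+d)^{-1/2}$. On the other hand, every metric on $\g$ satisfies
\[
(r+d)^{1/2}\,|m|\ge-\tr(mB)=|\mu|^2+p\ge|\mu|^2\,.
\]
Hence $(\lambda,\tilde g)$ defines a point in the closure of ${\rm GL}_n(\C)\cdot[\mu]\subset\mathbb P(\Lambda^2(\C^n)^*\otimes\C^n)$ at which the norm of the projective moment map equals its infimum over the orbit. The second Ness uniqueness theorem \cite{GRS} states that any two such points lie in one ${\rm U}(n)$-orbit. The norm of $\lambda$ is fixed, and ${\rm U}(n)$ contains the unit scalars. So $(\lambda,\tilde g)$ is determined by $\g$ up to isometric isomorphism, and so is $(\lambda,\bar g)$, because $\theta_\lambda$ depends only on $\lambda$.

\smallskip
\emph{Cheeger-Gromov convergence.} By uniqueness, it suffices to treat a sequence with $\lambda_j:=\lambda_{t_j}\to\lambda$. The radical and the nilradical of $\lambda_j$ are fixed coordinate subspaces $\rg_0\supset\n_0$. For $\lambda$, the subspace $\n_0$ is a nilpotent ideal and $\rg_0/\n_0$ is an abelian ideal of the quotient.

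By \eqref{Psi}, $g_\lf/t$ is bounded below on $\zg$. Since $\det(g_\lf/t)\le C$, the determinant of $g_t/t$ on $\g/\rg$ is bounded above. So the determinant of the Killing form of $\g/\rg$, computed in our bases, stays away from $0$. Thus $(\C^n,\lambda)/\rg_0$ is semisimple, and $\rg_0$ is the radical of $\lambda$.

Let $\iota:\bar\sg\to(\C^n,\lambda)$ be a Levi subalgebra. There are homomorphisms $\iota_j:\bar\sg\to(\C^n,\lambda_j)$ with $\iota_j\to\iota$. This is the stability theorem of Page and Richardson \cite{PR}, and we recall the argument. Let $W$ be a complement of the coboundaries in the space of $2$-cochains of $\bar\sg$ with values in $(\C^n,\lambda)$. The implicit function theorem gives linear maps $\iota_j\to\iota$ whose defects $\lambda_j(\iota_j\cdot,\iota_j\cdot)-\iota_j[\cdot,\cdot]$ lie in $W$. By the Jacobi identity, each defect is killed by the Chevalley-Eilenberg operator formed with $\lambda_j$ and $\iota_j$. These operators converge to the differential for $(\lambda,\iota)$, which is injective on $W$ because $H^2(\bar\sg,\C^n)=0$. So the defects vanish for large $j$.

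For large $j$, $\iota_j(\bar\sg)$ is complementary to $\rg_0$. Let $\bar S$ be the simply-connected group of $\bar\sg$, and let $e_1,\dots,e_q$ span a complement of $\n_0$ in $\rg_0$. By the Levi decomposition,
\[
\Phi_j(Y,z,h):=\exp Y\,\exp(z_1e_1)\cdots\exp(z_qe_q)\,\iota_j(h)
\]
is a biholomorphism from $\n_0\times\C^q\times\bar S$ onto the simply-connected group of $\lambda_j$, which is $G$. Define $\Phi$ in the same way for $(\lambda,\iota)$. The pulled-back Maurer-Cartan form is built from power series in adjoint maps and from the representation of $\bar S$ integrating $\ad\circ\iota_j$. It therefore converges, smoothly on compact sets, to the one for $\Phi$. The maps $\Phi_j\circ\Phi^{-1}$ give the required convergence.
\end{proof}

\subsection{Applications to the HCF}\label{sec_appl}
We return to equation \eqref{HCF} and its time variable. On a simply-connected group, a left-invariant metric is a soliton if and only if
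\begin{equation}\label{semi}
K(g)=\gamma g+g((E+E^*)\cdot,\cdot)\quad\text{for some }\gamma\in\R\,,\ E\in{\rm Der}(\g)
\end{equation}
(compare \cite{Sta} for nilpotent groups). Indeed, derivations generate complete holomorphic vector fields. Conversely, let $X$ be the vector field of a soliton. For left-invariant $Y$ we have $[X,Y]=-EY$, with $E:G\to{\rm End}(\g)$ holomorphic. Since $\mathcal L_Xg$ is left-invariant, $E+E^*$ is constant. Hence $E$ is constant, and it is a derivation by the Jacobi identity. The solution starting at a metric satisfying \eqref{semi} is $(1-\gamma t)\varphi_t^*g$, where the $\varphi_t$ are automorphisms.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{blocks}, $g_\Lambda$ has $P=(1-|\Lambda|^2)(\Id-{\rm pr}_\ug)$, and ${\rm pr}_\ug$ is a derivation. So by \eqref{K} it is a soliton with $2\gamma=1-|\Lambda|^2$. Likewise the limit in Proposition \ref{large} is a soliton with $2\gamma=-1$.

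The convergence statements now follow from Propositions \ref{small}, \ref{all} and \ref{large}, once we compare the rescalings. For $\kappa\le1$, \eqref{K} gives $a|k|\to\frac12(1+\sigma(X))$. Recalling the factor $2$ in time, we obtain
\[
(t_*-t)|k|\to\frac{1+\sigma(X)}{1-\sigma(X)}\,,\qquad t|k|\to\infty\,,\qquad t|k|\to r+d+\frac2{\kappa-1}
\]
in cases (i), (ii) and (iii) respectively. The last limit uses $2|k|=f+2|\theta|^2$, and it is positive because $\g$ is not abelian. Finally, $\bar g$ is not flat, since $\tr{\rm Ric}^{1,1}=k-\frac12|\theta|^2<0$ by \cite[\S2.1]{LPV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solitons}]
Along a soliton solution, the structure constants of $|k|g_t$ stay in a single ${\rm U}(n)$-orbit. So the soliton is isomorphic, up to scaling, to the limit in Proposition \ref{small} or \ref{large}. The sign of $\gamma$ is read off from $k(g_t)=k(g_0)/(1-\gamma t)$. For $\kappa\ge1$ the limit depends only on $\g$, which gives uniqueness. For $\kappa\le1$ we get $G\cong G_\Lambda$. Then $\ug$ is abelian, so $\Lambda(X)$ does not depend on $X$, and uniqueness follows for $\kappa<1$ too. Conversely, $g_\Lambda$ is a soliton on $G_\Lambda$.

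Shrinking and steady solitons are ancient. Let $g_t$ be an ancient solution of \eqref{flow}. A positive solution of $u'\le-u^2/n$ cannot be ancient. Applied to $f$ and $|\nu|^2$, this shows that $f\le0$, $\theta\ne0$ and $\nu=0$. Then $Z$ and $A$ are constant, and $-1\le a'\le0$, so that $\int_{-\infty}^0dt/a=\infty$. By \eqref{a''} and \eqref{off}, the function $u=|A|^2-\sigma(Z)$ satisfies $u'\le-c\,u^2/a$. Hence $u=0$. So $A$ is normal with $|A|\le1$, and $g_t$ is homothetic to some $g_\Lambda$ with $|\Lambda|\le1$.
\end{proof}

\section{HCF on some solvable complex Lie groups}\label{sec_ex}

\begin{ex}
The group $S_{3,\lambda}$ has brackets $[e_1,e_2]=e_2$ and $[e_1,e_3]=\lambda e_3$. Here $\kappa=(1+|\lambda|^2)/|1+\lambda|^2$. So cases (i), (ii), (iii) of Theorem \ref{main} correspond to $\operatorname{Re}\lambda$ positive, zero and negative. The shrinking solitons of \cite[\S4.4]{LPV} are those with $\lambda>0$. If the $e_i$ are unitary, \eqref{K} gives
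\[
K={\rm diag}\big(\operatorname{Re}\lambda,\ -1-\operatorname{Re}\lambda,\ -|\lambda|^2-\operatorname{Re}\lambda\big)\,.
\]
For $\lambda=e^{2\pi i/3}$ we find $K=-\frac12g$. By \cite[Theorem 1.2]{LPV}, a non-abelian unimodular complex Lie group with a left-invariant static metric is semisimple. This example shows that unimodularity is needed there.
\end{ex}

\begin{ex}
It follows from the definition that
\[
\kappa(\g_1\oplus\g_2)^{-1}=\kappa(\g_1)^{-1}+\kappa(\g_2)^{-1}\,.
\]
The non-abelian algebra $\mathfrak{aff}(\C)$ of dimension $2$ has $\kappa=1$, so all its solutions are immortal. On $\mathfrak{aff}(\C)\oplus\mathfrak{aff}(\C)$ we have $\kappa=\frac12$, and every solution is singular in finite time, even one starting at a product metric. The limits are exactly the groups $G_\Lambda$ with $\Lambda={\rm diag}(z,1-z,0)$ and $|z-\frac12|<\frac12$. So in case (i) the limit does depend on $g_0$ in general.
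\end{ex}

\section{Unimodular Lie groups with left-invariant complex structures}\label{sec_gen}

\begin{proof}[Proof of Theorem \ref{general}]
Let $g$ be left-invariant, and write the linearization of $k\,dV$ at $g$ as $\mathcal D(h)\,dV$. The computation of Streets and Tian \cite[Lemma 3.1]{ST} uses only integration by parts. So for compactly supported $h$,
\[
\int_G\mathcal D(h)\,dV=\int_G\la h,kg-K\ra\,dV\,.
\]
In a left-invariant frame, $\mathcal D$ is a constant zero-order term plus derivatives along left-invariant vector fields. As $G$ is unimodular, these fields are divergence-free, so the derivative terms integrate to zero. They also vanish when $h$ is left-invariant. For such $h$ we get $\mathcal D(h)=\la h,kg-K\ra$, that is,
\[
dk_g(h)=-\la K,h\ra\,.
\]
Thus the HCF is the gradient flow of $k$, and $k'=|K|^2\ge k^2/n$.

By Gauduchon's formula (\cite[(33)]{Gau}, see also \cite[\S3]{ST}), the functions $\frac12{\rm scal}$ and $s-\frac14|T|^2$ differ by a multiple of the codifferential of the Lee form. This term vanishes on a unimodular group, so $k=\frac12({\rm scal}-|w|^2)$. The gradient of $\frac12{\rm scal}$ on left-invariant Hermitian metrics is $-{\rm Ric}^{1,1}$, and that of $|w|^2$ vanishes where $w=0$. Hence $K={\rm Ric}^{1,1}$ at balanced metrics. The converse follows by taking traces.

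The proof of Lemma \ref{exist} now applies with $-k$ and $K$ in place of $f$ and $P$ (compare \cite{Laf} for the Ricci flow). It shows that a solution is immortal if and only if $k\le0$ along it, and that then $-k\le n/t$.

If the universal cover of $G$ is diffeomorphic to a Euclidean space, every left-invariant metric has ${\rm scal}\le0$ by a theorem of B\'erard-Bergery \cite{BB}. The Chern-Ricci form is the same for all left-invariant metrics, so if it is non-positive then $s\le0$ for all of them. In both cases $k\le0$ for every left-invariant Hermitian metric.
\end{proof}

\end{document}
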